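\documentclass[a4paper,12pt,leqno]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[english]{babel}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\un}{\mathbf{1}}

\begin{document}

\title{\textbf{A short proof of sharp bounds for Fisher-KPP propagation
with a line of nonlocal diffusion}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a Fisher-KPP equation with growth rate $a$ in a half-plane, coupled to
a fractional diffusion of order $\alpha$ on the boundary line. Chalmin and
Roquejoffre proved that the level sets on the line are located at
$(t^{-3/2}e^{at})^{1/(1+2\alpha)}$, up to a factor $t^{\pm\delta}$ for every
$\delta>0$. We give a short proof of their theorem, which also replaces this
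factor by a constant. Both bounds come from barriers built on one explicit
solution of the heat equation. Neither the asymptotics of the linearised system
nor a Harnack inequality is needed.
\end{abstract}

\section{Introduction}

\subsection{The model and the question}

Let $u(t,x)$ and $v(t,x,y)$ solve
\begin{equation}\label{sys}
\left\{\begin{array}{rcll}
\partial_tv-\Delta v&=&f(v),&\quad t>0,\ x\in\R,\ y>0,\\
\partial_tu+(-\partial_{xx})^\alpha u+\mu u&=&\nu v,&\quad t>0,\ x\in\R,\ y=0,\\
-\partial_yv+\nu v&=&\mu u,&\quad t>0,\ x\in\R,\ y=0,
\end{array}\right.
\end{equation}
starting from
\begin{equation}\label{datum}
u(0,x)=\delta_0\un_{(-x_0,x_0)}(x),\qquad v(0,x,y)=0.
\end{equation}
Here $\mu,\nu,\delta_0,x_0$ are positive and $\alpha\in(0,1)$. We write
$p=1+2\alpha$, and $A=(-\partial_{xx})^\alpha$ for the operator with symbol
$|\xi|^{2\alpha}$:
\begin{equation}\label{frac}
A\varphi(x)=c_\alpha\int_0^{+\infty}
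\frac{2\varphi(x)-\varphi(x+r)-\varphi(x-r)}{r^{p}}\,dr,\qquad c_\alpha>0.
\end{equation}
The reaction is $f(v)=av-g(v)$, where $a>0$ and $g$ is a convex $C^2$ function
with $g(0)=g'(0)=0$ and $g'(+\infty)>a$. Thus $f$ is concave, $f'\leq a$ on
$\R_+$, and $f$ has a unique positive zero $v_0$. We fix $M>0$ such that
\begin{equation}\label{quad}
0\leq g(s)\leq Ms^2\quad\text{for }0\leq s\leq v_0.
\end{equation}
The positive constant solution of \eqref{sys} is $(u_\infty,v_0)$, with
$u_\infty=\nu v_0/\mu$. The question is where, at a large time $t$, the function
$u$ passes from $u_\infty$ to $0$.

\subsection{Motivation and known results}

Berestycki, Roquejoffre and Rossi \cite{BRR} proposed a system of this form to
describe a population that reproduces in a ``field'' (the half-plane) and
travels quickly on a ``road'' (its boundary). In their model the diffusion on the
road is $-D\partial_{xx}$, and for $D>2$ the invasion along the road is faster
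than the classical speed $2\sqrt a$ of Aronson and Weinberger \cite{AW}.

The nonlocal version \eqref{sys} is due to Berestycki, Coulon, Roquejoffre and
Rossi \cite{BCRR}, who showed that the level sets of $u$ are at distance
$e^{at/p+o(t)}$ from the origin. Cabr\'e and Roquejoffre \cite{CR} had found the
same rate for the single equation $u_t+Au=f(u)$. For that equation, with a
logistic reaction, Cabr\'e, Coulon and Roquejoffre \cite{CCR} proved that the
level sets stay between two constant multiples of $e^{at/p}$. For the system,
Chalmin and Roquejoffre established that there is an algebraic delay. Set
$$
X(t)=\Bigl(\frac{e^{at}}{t^{3/2}}\Bigr)^{1/p}
=\frac{e^{\frac{a}{1+2\alpha}t}}{t^{\frac3{2(1+2\alpha)}}},
\qquad
x_\lambda(t)=\max\{|x|:\ u(t,x)=\lambda\}.
$$

\begin{thm}[\cite{ChR}, Theorem 1.2]\label{t:old}
Let $\lambda\in(0,u_\infty)$ and $\delta>0$. For all large $t$,
$$
t^{-\delta}X(t)\leq x_\lambda(t)\leq t^{\delta}X(t).
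$$
\end{thm}

The range of $\lambda$ is written $(0,v_0/\mu)$ in \cite{ChR}, which corresponds
to the normalisation $\nu=1$ of \cite{BCRR}.

The upper bound of \cite{ChR} holds with $\delta=0$. It is deduced from an
asymptotic expansion for the linearised system, whose full proof is in Chapter~4
of the thesis \cite{C}. The lower bound combines a Duhamel estimate for a
nonlinear Dirichlet problem, a second stage of growth in a large box, and two
Harnack-type lemmas that carry information between the road and the field. The
second stage causes the loss $t^{-\delta}$, and its removal is left open there.
We know of no later proof or improvement.

\subsection{Result and plan of the paper}

We prove both bounds directly, and with no loss.

\begin{thm}\label{t:main}
For every $\lambda\in(0,u_\infty)$ there are positive constants $c_\lambda$,
$C_\lambda$, $T_\lambda$ such that, for $t\geq T_\lambda$,
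$$
u(t,x)>\lambda\quad\text{if }|x|\leq c_\lambda X(t),\qquad\quad
u(t,x)<\lambda\quad\text{if }|x|\geq C_\lambda X(t).
$$
In particular, $c_\lambda X(t)\leq x_\lambda(t)\leq C_\lambda X(t)$.
\end{thm}

Since $t^\delta\to+\infty$, this contains Theorem \ref{t:old}.
Section \ref{s2} describes the idea and the standard tools. Section \ref{s3}
treats the solutions that do not depend on $x$, and Section \ref{s4} compares
them with the solution of \eqref{sys}--\eqref{datum}. Theorem \ref{t:main} is
proved in Section \ref{s5}.

\section{The mechanism behind Theorem \ref{t:main}, and the tools}\label{s2}

It is explained in \cite[Section 2]{ChR} that the factor $t^{-3/2}$ comes from
the Dirichlet heat equation in $y$. We use its self-similar solution
$$
h(t,y)=\frac{y}{t^{3/2}}\,e^{-y^2/(4t)},
$$
which satisfies, for $t>0$ and $y>0$,
\begin{equation}\label{h}
h_t=h_{yy},\qquad \frac{h_y}{h}=\frac1y-\frac y{2t},\qquad
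\frac{h_t}{h}\geq-\frac3{2t}.
\end{equation}
By the middle formula, a shift in $y$ adjusts $h$ to the Robin condition in
\eqref{sys}. A large shift will give a supersolution, and a small one a
subsolution.

The difficulty in the lower bound is that $\e e^{at}h$ becomes large at
$y\approx\sqrt t$ before it is of order one near the road. In \cite{ChR} the
linear approximation is stopped when its maximum is of order one. We keep it,
and allow an error that grows with $y$. With $m\approx\e e^{at}t^{-3/2}$, the
linear solution is $O(m(1+y))$, so the nonlinear term is $O(m^2(1+y^2))$.
Because $m^2$ grows at a rate close to $2a$, hence larger than $a$, a corrector
of this same size absorbs it. Near the road the solution is then at least
$cm-Cm^2$, and so it reaches a fixed positive value in a single stage.

Several ingredients are borrowed. The study of the $x$-independent system
\eqref{1d} below is suggested, but not carried out, in \cite[Section 2]{ChR}.
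Barriers made from the Dirichlet heat equation are the basis of the proof of
Bramson's delay by Hamel, Nolen, Roquejoffre and Ryzhik \cite{HNRR}.
Subtracting a higher-order term from a linear solution is a classical way of
making Fisher-KPP subsolutions. The use of an algebraic weight in $x$ follows
\cite{CCR}.

Besides the basic theory of scalar parabolic equations, we take two facts for
granted.
\begin{itemize}
\item \emph{Well-posedness.} Problem \eqref{sys}--\eqref{datum} has a unique
bounded nonnegative solution, classical for $t>0$ \cite{BCRR}. So does
\eqref{1d} for bounded, continuous, nonnegative data, and that solution is
continuous up to $t=0$ \cite[Proposition 3.1]{BRR}.
\item \emph{The tail of the stable law.} The kernel $G_\alpha(t,\cdot)$ of
$e^{-tA}$ is a probability density, and
$G_\alpha(1,x)\geq c(1+|x|)^{-p}$; see \cite{BG,CR}.
\end{itemize}
Throughout, $c$ and $C$ are positive constants that depend only on the data of
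\eqref{sys}--\eqref{datum}, and
$$
\tau=6/a.
$$

A \emph{subsolution} (resp.\ \emph{supersolution}) is a nonnegative pair,
bounded on bounded time intervals, which satisfies \eqref{sys} classically for
$t>0$ with $\leq$ (resp.\ $\geq$) in all three lines, and which is upper
(resp.\ lower) semicontinuous up to $t=0$. The solution of
\eqref{sys}--\eqref{datum} is a subsolution once we set $u(0,\pm x_0)=\delta_0$.
The comparison principle is standard; for completeness we adapt the proof of
\cite[Proposition 3.2]{BRR} to this class.

\begin{lm}\label{l:comp}
A subsolution that lies below a supersolution at $t=0$ does so for all $t>0$.
\end{lm}

\begin{proof}
The function $\rho(x)=(1+x^2)^{\alpha/2}$ is globally $\alpha$-H\"older and
$\rho''$ is bounded, so $A\rho$ is bounded. For $k$ large,
$Z=e^{kt}(\rho(x)+(y-1)^2)$ therefore satisfies $Z_t-\Delta Z>aZ$, and on
$\{y=0\}$ we have $Z_t+AZ>0$ and $-Z_y>0$. Add
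$\eta(\frac\nu\mu Z|_{y=0},Z)$ to the supersolution, with $\eta>0$. As
$f'\leq a$, its three inequalities become strict. It now tends to $+\infty$ at
spatial infinity, and starts strictly above the subsolution.

Let $(d_1,d_2)$ be this new pair minus the subsolution, and suppose there is a
first time at which one component vanishes somewhere. Both components are
nonnegative at that time. At a zero of $d_1$ we have $(\partial_t+A)d_1\leq0$. At
a zero of $d_2$ we have $(\partial_t-\Delta)d_2\leq0$ if $y>0$, and
$-\partial_yd_2\leq0$ if $y=0$. Each case contradicts the corresponding strict
inequality. So $d_1,d_2>0$, and we let $\eta\to0$.
\end{proof}

\section{The transients of the 1D system with small initial data}\label{s3}

The solutions of \eqref{sys} that do not depend on $x$ are the pairs
$(U(t),V(t,y))$ with
\begin{equation}\label{1d}
\left\{\begin{array}{rcll}
V_t-V_{yy}&=&f(V),&\quad t>0,\ y>0,\\
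U'+\mu U&=&\nu V,&\quad t>0,\ y=0,\\
-V_y+\nu V&=&\mu U,&\quad t>0,\ y=0.
\end{array}\right.
\end{equation}
Let $(U_\e,V_\e)$ be the one that starts from $(\e,0)$.

\begin{thm}\label{t:1d}
There is $\e_0>0$ and, for each $\lambda\in(0,u_\infty)$, a constant
$Q_\lambda>0$ such that, for $0<\e\leq\e_0$ and $t\geq1$,
$$
\frac{\e e^{at}}{t^{3/2}}\geq Q_\lambda
\quad\Longrightarrow\quad U_\e(t)\geq\lambda.
$$
\end{thm}

\begin{proof}
Let $\e\leq u_\infty$. Then $0\leq V_\e\leq v_0$ by Lemma \ref{l:comp}, and
$U_\e(t)\geq\e e^{-\mu t}$ by the second equation. All the constants below are
independent of $\e$.

\medskip
\noindent{\bf 1. The barrier.} Set $\ell=1/(2\nu)$ and
$$
m(t)=\frac{\e e^{at}}{(t+\tau)^{3/2}},\qquad
w=\gamma\e e^{at}h(t,y+\ell),\qquad
z=Bm(t)^2(y^2+\tau).
$$
The choice of $\tau$ gives
\begin{equation}\label{m}
\frac{3a}4\leq\frac{m'}m\leq a.
\end{equation}
We claim that, for $\gamma>0$ small and $B$ large,
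\begin{equation}\label{key}
V_\e\geq w-z\qquad\text{for all }t>0,\ y\geq0.
\end{equation}

The function $w$ solves $w_t-w_{yy}=aw$, and tends to $0$ uniformly as $t\to0$.
By \eqref{h}, at $y=0$ we have
$$
-w_y+\nu w=\nu\Bigl(\frac{\ell^2}t-1\Bigr)w.
$$
This is nonpositive for $t\geq\ell^2$. For $t\leq\ell^2$ it is at most
$C\gamma\e$, since $t^{-5/2}e^{-\ell^2/(4t)}$ is bounded. So we can fix $\gamma$
such that
\begin{equation}\label{robin}
-w_y+\nu w\leq\mu\e e^{-\mu t}\leq\mu U_\e\qquad\text{for }t>0,\ y=0.
\end{equation}
Next, $t^{-3/2}e^{-\ell^2/(4t)}\leq C(t+\tau)^{-3/2}$, whence
$w\leq Cm(t)(y+\ell)$. By \eqref{m} we have $z_t\geq\frac{3a}2z$, so we can fix
$B$ such that
\begin{equation}\label{corr}
z_t-z_{yy}-az\geq Bm^2\Bigl(\frac a2(y^2+\tau)-2\Bigr)
=Bm^2\Bigl(\frac a2y^2+1\Bigr)\geq Mw^2.
\end{equation}

The function $D=V_\e-w+z$ is positive at $t=0$. It is also positive for large
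$y$, uniformly on bounded time intervals. Suppose that it vanishes for the first
time at a point $(t_1,y_1)$. If $y_1=0$, then $-D_y+\nu D\leq0$ there, whereas
\eqref{robin} gives $-D_y+\nu D\geq\nu z>0$. If $y_1>0$, then
$D_t-D_{yy}-aD\leq0$ there. But at this point $0\leq V_\e=w-z<w$, so
\eqref{corr} and \eqref{quad} give
$$
D_t-D_{yy}-aD\geq Mw^2-g(V_\e)\geq M(w^2-V_\e^2)>0.
$$
Both cases are impossible, and \eqref{key} follows.

\medskip
\noindent{\bf 2. Reaching a fixed positive value.} Let $Y=\pi\sqrt{2/a}$. By
\eqref{key}, there are $c_1,C_1>0$ such that
$$
V_\e(t,y)\geq c_1m(t)-C_1m(t)^2\qquad\text{for }t\geq1,\ 0\leq y\leq Y.
$$
Set $\sigma=c_1/(2C_1)$, and take $\e_0\leq u_\infty$ so small that
$m(1)<\sigma$ for $\e\leq\e_0$. By \eqref{m} there is a unique $t_\e>1$ with
$m(t_\e)=\sigma$, and $V_\e(t_\e,\cdot)\geq c_1\sigma/2$ on $[0,Y]$. Hence
\begin{equation}\label{bump}
V_\e(t_\e,y)\geq\psi(y):=\eta\sin\Bigl(\frac{\pi y}Y\Bigr)\un_{[0,Y]}(y),
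\qquad \eta=\min\Bigl(\frac{c_1\sigma}2,\,v_0,\,\frac a{2M}\Bigr).
\end{equation}

\medskip
\noindent{\bf 3. Reaching the value $\lambda$.} This step is the usual
monotonicity argument of \cite{AW,BRR}. Let $(U^*,V^*)$ solve \eqref{1d} with
datum $(0,\psi)$; it does not depend on $\e$. On $(0,Y)$ we have
$-\psi''=\frac a2\psi\leq f(\psi)$, so the scalar maximum principle on this
interval gives $V^*(s,\cdot)\geq\psi$ for all $s\geq0$. Thus $(U^*,V^*)$ stays
above its initial datum. By Lemma \ref{l:comp}, it is nondecreasing in time and
bounded by $(u_\infty,v_0)$. By parabolic estimates, it converges to a steady
solution $(\hat U,\hat V)$ of \eqref{1d} with $\psi\leq\hat V\leq v_0$.

The last two equations give $\mu\hat U=\nu\hat V(0)$ and $\hat V'(0)=0$, and the
first shows that $\hat V$ is concave. A nonnegative concave function on $\R_+$
with zero slope at the origin is constant. This constant is a positive zero of
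$f$, so $\hat V\equiv v_0$ and $\hat U=u_\infty$. Consequently there is
$S_\lambda>0$ such that $U^*(s)\geq\lambda$ for $s\geq S_\lambda$. By
\eqref{bump} and Lemma \ref{l:comp},
$$
U_\e(t)\geq U^*(t-t_\e)\geq\lambda\qquad\text{for }t\geq t_\e+S_\lambda.
$$
Finally, let $Q_\lambda=(1+\tau)^{3/2}\sigma e^{aS_\lambda}$. If $t\geq1$ and
$\e e^{at}t^{-3/2}\geq Q_\lambda$, then
$m(t)\geq\sigma e^{aS_\lambda}\geq m(t_\e+S_\lambda)$ by \eqref{m}. As $m$ is
increasing, $t\geq t_\e+S_\lambda$.
\end{proof}

\section{From the 1D system to the half-plane}\label{s4}

The variable $x$ is handled by the weights
$$
\phi(x)=(1+x^2)^{-p/2},\qquad \phi_R(x)=\phi(x/R).
$$
For large $R$, both diffusions have little effect on $\phi_R$. An estimate of
this kind is used in \cite{CCR}.

\begin{lm}\label{l:weight}
There is $C_0>0$ such that, for all $R\geq1$,
$$
|\phi_R''|+|A\phi_R|\leq\kappa_R\,\phi_R,\qquad\text{where }
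\kappa_R=C_0R^{-2\alpha}.
$$
\end{lm}

\begin{proof}
By scaling, and since $R^{-2}\leq R^{-2\alpha}$, it is enough to take $R=1$.
Differentiation gives $|\phi''|\leq C\phi$. For $r\leq1$ the numerator in
\eqref{frac} is therefore at most $Cr^2\phi(x)$ in absolute value, and $r^{2-p}$
is integrable on $(0,1)$. For $r\geq1$ we have $r^{-p}\leq C\phi(r)$, so this
range contributes at most $C(\phi+\phi*\phi)(x)$. One of $|r|$ and $|x-r|$ is
always at least $|x|/2$, so
$\phi*\phi(x)\leq2\|\phi\|_{L^1}\phi(x/2)\leq C\phi(x)$.
\end{proof}

\begin{lm}\label{l:red}
There is $c_0>0$ such that, for all $R\geq1$ and with $\e=c_0R^{-p}$,
$$
u(t+1,x)\geq e^{-\kappa_Rt}\phi_R(x)\,U_\e(t)\qquad
\text{for }t\geq0,\ x\in\R.
$$
\end{lm}

\begin{proof}
Since $v\geq0$, Duhamel's formula on the road and the lower bound for $G_\alpha$
give
$$
u(1,x)\geq e^{-\mu}\delta_0\int_{-x_0}^{x_0}G_\alpha(1,x-x')\,dx'
\geq c_0\phi(x)\geq\frac{c_0}{(R^2+x^2)^{p/2}}=\e\phi_R(x).
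$$
The function $\chi(t,x)=e^{-\kappa_Rt}\phi_R(x)$ takes values in $(0,1]$, and
Lemma \ref{l:weight} shows that $\chi_t-\chi_{xx}\leq0$ and
$\chi_t+A\chi\leq0$. As $f$ is concave and $f(0)=0$, we get
$$
(\partial_t-\Delta)(\chi V_\e)\leq\chi f(V_\e)\leq f(\chi V_\e),\qquad
(\partial_t+A+\mu)(\chi U_\e)\leq\nu\chi V_\e|_{y=0}.
$$
The Robin condition is preserved by multiplication by $\chi$. So
$(\chi U_\e,\chi V_\e)$ is a subsolution, with initial value $(\e\phi_R,0)$, and
Lemma \ref{l:comp} puts it below $(u,v)(t+1,\cdot)$.
\end{proof}

\section{Bounds for the full model}\label{s5}

\subsection{The lower bound in Theorem \ref{t:main}}

Pick $\lambda'\in(\lambda,u_\infty)$, then $\theta>0$ such that
$\lambda'\phi(\theta)>\lambda$. Given a large time $t$, choose
$$
R=(c_0/Q_{\lambda'})^{1/p}X(t),\qquad\text{so that}\qquad
\e=c_0R^{-p}=Q_{\lambda'}\,t^{3/2}e^{-at}.
$$
For large $t$ we have $R\geq1$ and $\e\leq\e_0$. Theorem \ref{t:1d} gives
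$U_\e(t)\geq\lambda'$. Moreover $\kappa_Rt\to0$ as $t\to+\infty$, because $R$ is
exponentially large in $t$. By Lemma \ref{l:red}, for all large $t$,
$$
u(t+1,x)\geq e^{-\kappa_Rt}\phi(\theta)\lambda'>\lambda
\qquad\text{if }|x|\leq\theta R.
$$
Since $X(t+1)\leq e^{a/p}X(t)$, the lower bound holds with
$c_\lambda=\theta\,(c_0e^{-a}/Q_{\lambda'})^{1/p}$.

\subsection{The upper bound in Theorem \ref{t:main}}

This time, fix $R\geq1$ such that $\kappa_R\leq a/4$, and let
$\Phi(t,\cdot)=e^{t\partial_{xx}}\phi_R$ be the solution of the ordinary heat
equation with datum $\phi_R$. The heat semigroup preserves order and commutes
with $A$, so Lemma \ref{l:weight} gives
\begin{equation}\label{Phi}
\Phi_t+A\Phi=e^{t\partial_{xx}}(\phi_R''+A\phi_R)\geq-\frac a4\Phi.
\end{equation}
Set $K=\nu/(\mu+a/2)$ and $L=1/(\nu-\mu K)$, which is positive. Define
$$
\overline v(t,x,y)=Ne^{at}\,\Phi(t,x)\,h(t+\tau,y+L),\qquad
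\overline u(t,x)=K\,\overline v(t,x,0),
$$
with $N$ so large that $\overline u(0,\cdot)\geq\delta_0$ on $[-x_0,x_0]$.

In the field, $\overline v_t-\Delta\overline v=a\overline v\geq f(\overline v)$.
On $\{y=0\}$, using \eqref{h}, \eqref{Phi} and $3/(2\tau)=a/4$, we find
\begin{align*}
\overline u_t+A\overline u+\mu\overline u
&\geq\Bigl(a-\frac a4-\frac a4+\mu\Bigr)\overline u=\nu\overline v,\\
-\overline v_y+\nu\overline v
&\geq\Bigl(\nu-\frac1L\Bigr)\overline v=\mu\overline u.
\end{align*}
So $(\overline u,\overline v)$ is a supersolution, and Lemma \ref{l:comp} gives
$u\leq\overline u\leq Ce^{at}t^{-3/2}\Phi$.

It remains to bound $\Phi$. The heat kernel at time $t$ has mass at most
$2e^{-x^2/(16t)}$ outside $[-|x|/2,|x|/2]$. For $|x|\geq t\geq1$ we deduce
$$
\Phi(t,x)\leq\phi_R(x/2)+2e^{-|x|/16}\leq C|x|^{-p},
\qquad\text{hence}\qquad
u(t,x)\leq C_2\Bigl(\frac{X(t)}{|x|}\Bigr)^p
$$
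for some constant $C_2$. Take $C_\lambda=(2C_2/\lambda)^{1/p}$. For large $t$ we
have $C_\lambda X(t)\geq t$, and so $u(t,x)\leq\lambda/2$ whenever
$|x|\geq C_\lambda X(t)$.

As $u(t,\cdot)$ is continuous, the two bounds show that, for large $t$, the
level set $\{u(t,\cdot)=\lambda\}$ is nonempty, compact, and contained in
$\{c_\lambda X(t)\leq|x|\leq C_\lambda X(t)\}$. This proves
Theorem \ref{t:main}, and with it Theorem \ref{t:old}. \hfill$\Box$

\end{document}
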